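\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\emp}{\varepsilon}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\F}{\mathcal{F}}

\title[Saturated words and aperiodic $\omega$-terms]
{Saturated words and aperiodic $\omega$-terms by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Gool and Steinberg proved that substitution preserves
$\omega$-saturation of words, and used this to solve the word problem for
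$\omega$-terms over finite aperiodic monoids. We give short, independent
proofs of the theorem and of its application. The theorem follows, for every
infinite cardinal, from one lemma on Cartesian products. The word problem is
solved by eliminating one letter at a time. This needs no logic, no normal
forms and no isomorphism test for regular words, and the same induction
proves that McCammond's identities are complete.
\end{abstract}

\maketitle

\section*{Introduction}
By the work of Sch\"utzenberger~\cite{Sch} and of McNaughton and
Papert~\cite{MP}, finite aperiodic monoids and first-order sentences describe
the same languages. Van Gool and Steinberg~\cite{GS} built on this to
represent the elements of a free pro-aperiodic monoid by $\omega$-saturated
labelled linear orders. Their main theorem \cite[Theorem~5.7]{GS} says that
the class of such orders is closed under substitution. Its proof has several
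stages. Ehrenfeucht--Fra\"iss\'e games show that concatenation and
substitution are continuous on a Stone space of theories. A weak form of
saturation is then expressed as the closedness of a set of types, and is
shown to be preserved. An analysis of the intervals of a substituted word
finally gives $\omega$-saturation.

Their principal application is to the word problem for $\omega$-terms over
finite aperiodic monoids. McCammond~\cite{McC01} first solved this problem,
and found a basis of identities, by means of normal forms which he separated
in free Burnside semigroups~\cite{McC91}. Almeida, Costa and
Zeitoun~\cite{ACZ} later separated the normal forms by star-free languages.
Huschenbett and Kufleitner~\cite{HK} attached a countable labelled order to
each term, and deduced from McCammond's theorem that two terms agree exactly
when their orders are isomorphic. In \cite[Theorem~7.2]{GS}, this criterion
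is derived instead from the substitution theorem, the theorems of
\cite{Sch,MP}, and the uniqueness of countable saturated models. To obtain
decidability, both papers then call on an algorithm for isomorphism of
regular words~\cite{BE,LM}.

In this paper we prove both results of~\cite{GS} from the definitions. For
the substitution theorem, we observe that a substituted word is an image of
the Cartesian product of its ingredients, and that definable sets pull back
to finite unions of boxes. A type can therefore be realized one coordinate at
a time. Parameters cause no extra work, so the games, the topological monoid,
weak saturation and the analysis of intervals all drop out. The argument
applies to every infinite cardinal and to arbitrary linear orders.

For the word problem, we choose a letter $a$ inside an innermost
$\omega$-power and treat each block $a^nb$, with $b\neq a$ and $n\leq\omega$,
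as a new letter. This turns an equation between two terms into an equivalent
equation of smaller weight. One induction then gives the isomorphism
criterion, decidability and McCammond's basis together. The only outside
result it uses is Cantor's characterization of the order $\Q$.

The tools are classical. The decomposition into boxes is the finite case of
the product theorems of Mostowski~\cite{Mos} and Feferman and
Vaught~\cite{FV}. The passage to blocks is Lazard elimination
\cite[Chapter~5]{Lot}, and it is justified by a variant of the Rees extension
of a monoid~\cite{DKW}. Other related work is listed in the historical remark
at the end.

\section*{Outline}
Section~\ref{sec:words} fixes notation, and Section~\ref{sec:sat} proves the
substitution theorem. Section~\ref{sec:terms} introduces $\omega$-terms,
Section~\ref{sec:elim} describes the elimination of a letter, and
Section~\ref{sec:wp} solves the word problem; these three sections do not
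depend on Section~\ref{sec:sat}. The Appendix compares the standard
definition of saturation, which we use, with the formulation in~\cite{GS}.

\section{Words and logic}\label{sec:words}
\subsection{Words and substitutions}
An \emph{$A$-word} $W$ is a linearly ordered set $|W|$ of \emph{positions},
possibly empty, in which each position $i$ has a label $W(i)$ from the
alphabet $A$. We call $W$ \emph{discrete} if it is empty, or if it has
endpoints, each non-last position has an immediate successor, and each
non-first position has an immediate predecessor. Only discrete words are
considered in~\cite{GS}; we do not impose this restriction.

Given a $B$-word $V$ and $A$-words $(U_b)_{b\in B}$, the \emph{substitution}
$V[b/U_b]$ has as positions the pairs $(i,j)$ with $i\in|V|$ and
$j\in|U_{V(i)}|$. They are ordered lexicographically, and $(i,j)$ inherits
the label of $j$. A finite $V$ gives \emph{concatenation}. A word $V$ over
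one letter, with underlying order $\lambda$, gives the \emph{power}
$U^\lambda$. Up to isomorphism, substitution is associative, so it commutes
with concatenation and powers.

\subsection{Definable sets and saturation}
When the alphabet $A$ is finite, as it will be whenever logic is involved, we
regard an $A$-word as a first-order structure with the relation $<$ and a
predicate $P_a$ for each label $a$. Equality is expressed using $<$. We write
$U\equiv V$ when $U$ and $V$ satisfy the same sentences. A set of positions
is \emph{$Y$-definable} if it is defined by a formula with parameters from
the set $Y$.

Let $\kappa$ be an infinite cardinal. A word $W$ is \emph{$\kappa$-saturated}
if, for each set $Y$ of fewer than $\kappa$ positions, every non-empty family
of $Y$-definable subsets of $|W|$ with the finite intersection property has a
common point. The empty word satisfies this vacuously.

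Suppose that $D\subseteq|W|$ is definable with parameters. A formula about
the subword on $D$ becomes a formula about $W$ when its quantifiers are
restricted to $D$. This is called \emph{relativization}. It adds only
finitely many parameters, so a definable subword of a $\kappa$-saturated word
is $\kappa$-saturated.

\section{Substitutions of saturated words}\label{sec:sat}
In this section we prove the substitution theorem by means of a lemma on
products.

Let $M_0,\dots,M_m$ be non-empty words and put
$X:=|M_0|\times\dots\times|M_m|$. We identify $X^n$ with $\prod_r|M_r|^n$. A
\emph{box} in $X^n$ is a product $\prod_rD_r$ in which each \emph{side}
$D_r\subseteq|M_r|^n$ is definable in $M_r$ without parameters. Given a word
$W$ and a map $\pi\colon X\to|W|$, the \emph{pullback} of a formula $\phi$ in
$n$ variables is the set
\[
\{(x_1,\dots,x_n)\in X^n \mid W\models\phi(\pi(x_1),\dots,\pi(x_n))\}.
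\]

\begin{lemma}\label{lem:box}
Suppose that $\pi\colon X\to|W|$ is onto and that the pullback of every
atomic formula is a finite union of boxes.
\begin{enumerate}
\item The pullback of every formula is a finite union of boxes.
\item If every $M_r$ is $\kappa$-saturated, then so is $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Pullback turns connectives into Boolean operations and, since $\pi$ is
onto, it turns $\exists$ into projection $X^{n+1}\to X^n$. Boxes are
intersected and projected side by side, and the complement of a box is a
union of $m+1$ boxes. The claim follows by induction on formulas.

(2) Let $\F$ be a family of $Y$-definable subsets of $|W|$ with the finite
intersection property, where $Y$ has fewer than $\kappa$ elements. Choose one
preimage in $X$ for each element of $Y$, and let $Y_r$ be the set of their
$r$th coordinates. Inserting these preimages in (1), we see that for
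$S\in\F$ the set $\pi^{-1}(S)$ is a finite union of products $\prod_rD_r$
with $D_r\subseteq|M_r|$ a $Y_r$-definable set.

The sets $\pi^{-1}(S)$ have the finite intersection property, so some
ultrafilter on $X$ contains them all. For each $S$, it then contains one of
the finitely many products, say $\prod_rD^S_r\subseteq\pi^{-1}(S)$. Finitely
many of the chosen products always meet, and hence so do their $r$th sides.
By saturation of $M_r$, there is $z_r\in\bigcap_{S\in\F}D^S_r$. The position
$\pi(z_0,\dots,z_m)$ lies in every $S\in\F$.
\end{proof}

\begin{theorem}\label{thm:subst}
Let $A$ and $B$ be finite alphabets and $\kappa$ an infinite cardinal. If the
$B$-word $V$ and the $A$-words $U_b$, for $b\in B$, are $\kappa$-saturated,
then so is $W:=V[b/U_b]$.
\end{theorem}
\begin{proof}
Delete from $B$ and from $V$ the letters $b$ for which $U_b$ is empty. This
does not change $W$, and it replaces $V$ by a definable subword. We may thus
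assume that every $U_b$ is non-empty, and also that $V$ is non-empty. The map
\[
\pi\colon|V|\times\prod_{b\in B}|U_b|\to|W|,\qquad
(i,(j_b)_{b\in B})\mapsto(i,j_{V(i)})
\]
is then onto. For $x=(i,(j_b))$ and $x'=(i',(j'_b))$, we have
\begin{align*}
P_a(\pi(x))&\iff\bigvee_{b\in B}\bigl(P_b(i)\wedge P_a(j_b)\bigr),\\
\pi(x)<\pi(x')&\iff i<i'\ \vee\
\bigvee_{b\in B}\bigl(i=i'\wedge P_b(i)\wedge j_b<j'_b\bigr).
\end{align*}
Each disjunct defines a box, so Lemma~\ref{lem:box} applies.
\end{proof}

For $\kappa=\omega$ and discrete words, this is \cite[Theorem~5.7]{GS}; see
the Appendix for the agreement of the definitions.

\begin{remark}\label{rem:equiv}
In these proofs, the formulas defining the sides of the boxes do not depend
on the non-empty words $V$ and $U_b$. The case $n=0$ of
Lemma~\ref{lem:box}(1) therefore gives the familiar fact that their theories
determine the theory of $V[b/U_b]$. In particular, omitting any empty
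factors, we see that concatenation respects $\equiv$. Only the Appendix uses
this.
\end{remark}

\section{Aperiodic $\omega$-terms}\label{sec:terms}
In this section we define three notions of equality for $\omega$-terms and
prove the easy implications between them.

The set $T(A)$ of \emph{$\omega$-terms} is generated from the letters of $A$
by an associative product, with identity $\emp$, and a formal operation
$t\mapsto t^\omega$. Thus $T(A)$ is the free monoid with a unary operation on
$A$. Any two terms lie over a finite alphabet, and unused letters play no
role in what follows.

A finite monoid $M$ is \emph{aperiodic} if the powers of each element $x$ are
eventually constant; their final value is written $x^\omega$. Each map
$A\to M$ extends to an \emph{evaluation} $T(A)\to M$, that is, a homomorphism
preserving $\omega$-powers. We write $\sem s=\sem t$ if $s$ and $t$ agree
under all evaluations in finite aperiodic monoids. This is what it means for
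them to be equal in the free pro-aperiodic monoid, and the \emph{word
problem} asks to decide it.

Following~\cite{HK}, let $\rho:=\N+\Q\times\Z+\N^\op$, where
$\lambda\times\mu$ denotes the sum of copies of $\mu$ indexed by $\lambda$.
The order $\rho$ is discrete. The word $U_t$ is obtained from the term $t$ by
reading products as concatenations and $\omega$-powers as $\rho$-powers.

Finally, we write $s\sim t$ if $s=t$ can be derived in equational logic from
the monoid laws, the law $\emp^\omega=\emp$, and McCammond's
identities~\cite{McC01}:
\begin{gather}
(x^\omega)^\omega=(x^k)^\omega=x^\omega x^\omega=xx^\omega=x^\omega x
=x^\omega\qquad(k\geq1),\label{eq:pow}\\
(xy)^\omega x=x(yx)^\omega.\label{eq:shift}
\end{gather}
The relation $\sim$ is a congruence, and it is preserved when terms are
substituted for letters.

\begin{lemma}\label{lem:sound}
If $s\sim t$, then $\sem s=\sem t$ and $U_s\cong U_t$.
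\end{lemma}
\begin{proof}
The identities hold in a finite aperiodic monoid, where $\omega$ may be read
as any large integer. We check them for $\rho$-powers of words, the law
$\emp^\omega=\emp$ being trivial.

For \eqref{eq:pow}, we must show that $\rho\times\rho$, $\rho\times k$,
$\rho+\rho$, $1+\rho$ and $\rho+1$ are isomorphic to $\rho$. This is clear
except for $\rho\times\rho$ and $\rho+\rho$. In these two orders, a piece
$\N^\op+\N\cong\Z$ forms wherever two consecutive copies of $\rho$ meet. Each
is therefore of the form $\N+\lambda\times\Z+\N^\op$, where $\lambda$ is a
sum of copies of $\Q$ with one point inserted between any two consecutive
copies. Since $\lambda$ is countable, dense and without endpoints,
$\lambda\cong\Q$ by Cantor's theorem.

For \eqref{eq:shift}, both $(UV)^\rho U$ and $U(VU)^\rho$ consist of copies
of $U$, indexed by $\rho+1\cong1+\rho$, with a copy of $V$ between any two
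consecutive ones.
\end{proof}

\section{Eliminating a letter}\label{sec:elim}
Fix a finite alphabet $A$ and a letter $a\in A$. A finite word factors
uniquely into blocks $a^mb$, with $b\neq a$, followed by a power of $a$. In
this section we extend this factorization to $\omega$-terms.

Let $E:=\N\cup\{\omega\}$ be the additive monoid of \emph{exponents}, in
which $\omega$ is absorbing. Blocks are named by the letters of the new
alphabet $C:=E\times(A\setminus\{a\})$. Let $\sigma\colon T(C)\to T(A)$
replace each letter $(m,b)$ by $a^mb$. For $n\in E$ and $c=(m,b)$, write
$[n+c]$ for the letter $(n+m,b)$.

A term involving only $a$ will be coded by an exponent. Any other term will
be coded by a triple, consisting of its first block, a term for its remaining
blocks, and its final exponent. Accordingly, we put
\[
R:=E\sqcup\bigl(C\times T(C)\times E\bigr)
\]
and multiply by the rules
\begin{equation}\label{eq:mult}
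\begin{aligned}
m\cdot n&:=m+n, & m\cdot(c,u,n)&:=([m+c],u,n),\\
(c,u,n)\cdot m&:=(c,u,n+m),\quad &
(c,u,n)\cdot(d,v,p)&:=(c,\,u[n+d]v,\,p).
\end{aligned}
\end{equation}
Because $[m+[n+c]]=[(m+n)+c]$, this product is associative. Its identity is
$0$. We also set $0^\omega:=0$, $n^\omega:=\omega$ for $n\neq0$, and
\begin{equation}\label{eq:omega}
(c,u,n)^\omega:=\bigl(c,\,(u[n+c])^\omega u,\,n\bigr).
\end{equation}
Let $\tau\colon T(A)\to R$ be the homomorphism preserving $\omega$-powers
with $\tau(a)=1$ and $\tau(b)=((0,b),\emp,0)$ for $b\neq a$. We call
$\tau(t)$ the \emph{code} of $t$. It is a triple exactly when $t$ contains a
letter other than $a$.

We first show that a term can be recovered from its code. Define
$\delta\colon R\to T(A)$ by $\delta(n):=a^n$ and
$\delta(c,u,n):=\sigma(cu)a^n$.

\begin{lemma}\label{lem:decode}
For every term $t$, we have $t\sim\delta(\tau(t))$.
\end{lemma}
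\begin{proof}
The map $\delta\tau$ fixes $\emp$ and the letters, so it suffices to show
that $\delta$ preserves both operations up to $\sim$. By \eqref{eq:pow},
$a^ma^n\sim a^{m+n}$, and hence $a^n\sigma(c)\sim\sigma([n+c])$. This settles
the four products. Powers of exponents are covered by \eqref{eq:pow} and
$\emp^\omega=\emp$. For the power of $(c,u,n)$, put $x=\sigma(c)$,
$y=\sigma(u)$ and $z=a^n$. Then
\[
(xyz)^\omega\sim(xyz)^\omega xyz\sim x(yzx)^\omega yz,
\]
which agrees with \eqref{eq:omega} because $zx\sim\sigma([n+c])$.
\end{proof}

Next we show that coding respects each of the two semantic equalities.

\begin{lemma}\label{lem:cancel}
Let $s\approx t$ stand throughout for $\sem s=\sem t$, or throughout for
$U_s\cong U_t$. If $s\approx t$, then either
\begin{enumerate}
\item $\tau(s)$ and $\tau(t)$ are the same exponent, or
\item $\tau(s)=(c,u,n)$ and $\tau(t)=(c,v,n)$ for some $c,n,u,v$ with
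$u\approx v$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Finite monoids.} Choose an integer $K\geq1$ exceeding every finite
exponent that appears in $\tau(s)$ or $\tau(t)$, including those inside
letters of $C$. Identifying $K,K+1,\dots,\omega$ gives a finite aperiodic
quotient $\bar E$ of $E$ and a finite quotient $\bar C$ of $C$. We denote
images by a bar. Distinct exponents or letters appearing in the two codes
remain distinct.

Let $M$ be a finite aperiodic monoid and $h\colon T(\bar C)\to M$ an
evaluation. The rules \eqref{eq:mult}, with $h([n+d])$ in place of $[n+d]$ in
the last one, make
\[
\bar R:=\bar E\sqcup(\bar C\times M\times\bar E)
\]
a finite monoid. In it,
\[
(c,x,n)^{k+1}=\bigl(c,\,(x\,h([n+c]))^kx,\,n\bigr)\qquad(k\geq0).
\]
Hence $\bar R$ is aperiodic and, comparing with \eqref{eq:omega}, the
homomorphism $R\to\bar R$ given by $n\mapsto\bar n$ and
$(c,u,n)\mapsto(\bar c,h(\bar u),\bar n)$ preserves $\omega$-powers. Its
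composite with $\tau$ is an evaluation, so $\tau(s)$ and $\tau(t)$ have the
same image in $\bar R$.

By the choice of $K$, either (1) holds, or the codes are $(c,u,n)$ and
$(c,v,n)$ with $h(\bar u)=h(\bar v)$. Here $M$ is arbitrary, and $h$ can give
arbitrary values to the letters of $u$ and $v$. Thus $\sem u=\sem v$.

\emph{Words.} By Lemmas~\ref{lem:sound} and~\ref{lem:decode},
$U_t\cong U_{a^n}$ if $\tau(t)=n$, while
\[
U_t\cong(c\,U_v)\bigl[(m,b)/U_{a^m}b\bigr]\cdot U_{a^n}
\]
if $\tau(t)=(c,v,n)$. The first case occurs exactly when $U_t$ has no label
other than $a$. In both cases, $n$ is the cardinality of the largest final
segment of $U_t$ labelled only by $a$. In the second case, we recover
$c\,U_v$ by keeping the positions with a label $b\neq a$ and relabelling each
by $(m,b)$, where $m$ is the cardinality of the largest interval of $a$'s
immediately before it. So the isomorphism type of $U_t$ determines the case,
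the exponent $n$, the first letter $c$, and the isomorphism type of $U_v$.
\end{proof}

\section{The word problem}\label{sec:wp}
It remains to choose the letter $a$ so that elimination makes progress. Since
\eqref{eq:omega} duplicates a subterm, we count distinct powers rather than
their occurrences.

The \emph{weight} of a pair of terms $(s,t)$ is the pair $(N,\ell)$ defined
as follows. The number $N$ counts the distinct terms of the form $q^\omega$
that occur, at any depth, in $s$ or $t$. If $N=0$, put $\ell=0$. Otherwise,
an innermost power shows that $r^\omega$ occurs for some finite word $r$.
Choose a shortest such $r$ and let $\ell$ be its length. Call a letter
\emph{suitable} if it occurs in $r$; if $r$ is empty, every letter is
suitable. We take alphabets to be non-empty, so that a suitable letter
exists. Weights are well ordered lexicographically.

\begin{lemma}\label{lem:weight}
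Suppose that $N>0$, that $a$ is suitable, and that $\tau(s)$ and $\tau(t)$
are triples with middle entries $u$ and $v$. Then $(u,v)$ has smaller weight
than $(s,t)$.
\end{lemma}
\begin{proof}
For a term $q$ with code $(c,w,n)$, put $q':=w[n+c]$. The rules
\eqref{eq:mult} neither create nor destroy powers in middle entries, and
passing from $\tau(q)$ to $\tau(q^\omega)$ adds only the power $(q')^\omega$.
By induction on terms, the powers in $u$ or $v$ are therefore exactly the
terms $(q')^\omega$, where $q^\omega$ occurs in $s$ or $t$ and $q$ contains a
letter other than $a$.

Thus $N$ does not increase, and it decreases if $r\in a^*$. If $r\notin a^*$,
then $r'$ is a finite word with one letter for each position of $r$ not
labelled $a$. As $a$ occurs in $r$, the word $r'$ is shorter than $r$, so
$\ell$ decreases.
\end{proof}

In the next theorem, the equivalence of (1) and (3) is due to
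McCammond~\cite{McC01}. That of (1) and (2) is the criterion of~\cite{HK} and
\cite[Theorem~7.2]{GS}.

\begin{theorem}\label{thm:wp}
The following conditions on $\omega$-terms $s$ and $t$ are equivalent:
\begin{enumerate}
\item $\sem s=\sem t$;
\item $U_s\cong U_t$;
\item $s\sim t$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:sound} shows that (3) implies (1) and (2). Let $\approx$ be
the relation in (1) or the one in (2). We prove that $s\approx t$ implies
$s\sim t$ by induction on the weight, for all finite alphabets at once.

If $N=0$, then $s$ and $t$ are finite words, and they are equal. This is
clear under (2). Under (1), evaluate them in the finite aperiodic quotient of
$A^*$ that collapses all words longer than both $s$ and $t$ to a zero.

If $N>0$, eliminate a suitable letter $a$ and apply Lemma~\ref{lem:cancel}.
If both codes are the exponent $n$, then $s\sim a^n\sim t$ by
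Lemma~\ref{lem:decode}. Otherwise the codes are $(c,u,n)$ and $(c,v,n)$ with
$u\approx v$. The terms $u$ and $v$ lie over a finite part of $C$, so
$u\sim v$ by Lemma~\ref{lem:weight} and induction. Lemma~\ref{lem:decode} now
gives
\begin{equation}\label{eq:lift}
s\sim\sigma(cu)a^n\sim\sigma(cv)a^n\sim t,
\end{equation}
as required.
\end{proof}

\begin{corollary}\label{cor:dec}
The word problem for $\omega$-terms over finite aperiodic monoids is
decidable.
\end{corollary}
\begin{proof}
If $s$ and $t$ are finite words, compare them. Otherwise compute their codes
for a suitable letter. Accept if the codes are the same exponent, continue
with $(u,v)$ if they are $(c,u,n)$ and $(c,v,n)$, and reject in all other
cases. The procedure stops by Lemma~\ref{lem:weight}. It accepts every valid
equation by Lemma~\ref{lem:cancel}. Conversely, if it accepts, then $s\sim t$
by Lemma~\ref{lem:decode} and repeated use of \eqref{eq:lift}.
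\end{proof}

\begin{example}
Let $s=(a^\omega b^\omega)^\omega$ and
$t=a^\omega(b^\omega a^\omega)^\omega b^\omega$. Eliminating $a$, and writing
$c=(\omega,b)$ and $d=(0,b)$, we obtain the codes
\[
\bigl(c,\,(d^\omega c)^\omega d^\omega,\,0\bigr)\quad\text{and}\quad
\bigl(c,\,(d^\omega c)^\omega d^\omega c\,d^\omega,\,0\bigr).
\]
Eliminating $d$ from the middle entries gives $(e,e^\omega,\omega)$ and
$(e,e^\omega e,\omega)$, where $e=(\omega,c)$. Eliminating $e$ gives the
exponent $\omega$ on both sides. Hence $\sem s=\sem t$.
\end{example}

\section*{Conclusion and further work}
The substitution theorem rests only on the way in which atomic formulas split
over a product. The word problem rests on the factorization of words into
blocks, which is compatible with finite aperiodic monoids, with labelled
orders and with McCammond's identities. Saturated models remain the tool
of~\cite{GS} for elements of the free pro-aperiodic monoid that are not given
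by terms, and we have not revisited those structural results.

We claim no time bound for Corollary~\ref{cor:dec}; for complexity results,
see \cite{HK,LM}. It would be interesting to know whether a careful order of
elimination, with shared subterms, runs in polynomial time, and whether other
monoids of exponents give similar proofs for pseudovarieties that contain
non-trivial groups.

\subsection*{Historical remark}
Lemma~\ref{lem:box} combines the product decomposition of \cite{Mos,FV} with
the standard principle that interpretations preserve saturation; see
\cite{Hod}. Meir and Sullivan \cite[Section~7]{MS} have a saturation result
for lexicographic products of two structures that is close to
Theorem~\ref{thm:subst}.

The monoid $\bar R$ is a variant of the Rees extension that Diekert,
Kufleitner and Weil \cite[Section~5]{DKW} use in an induction on the alphabet
for star-free languages. The first half of Lemma~\ref{lem:cancel} is in the
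spirit of results saying that codes remain codes after profinite completion
\cite{MSW,AS}. Replacing blocks by fresh letters on both sides of an equation
is the idea of Je\.z's recompression~\cite{Jez}; blocks also underlie the
algorithm of~\cite{BE}, and shared subterms are used in~\cite{LM}.
Lemma~\ref{lem:sound} is known from \cite{McC01,HK}. We are not aware of an
earlier solution of the aperiodic word problem by the induction of
Section~\ref{sec:wp}.

\appendix
\section{Saturation and intervals}
Call a word $J$ \emph{weakly saturated} if, whenever $J\equiv GaH$ for words
$G,H$ and a letter $a$, some position $x$ of $J$ has label $a$ and satisfies
$J({<}x)\equiv G$ and $J({>}x)\equiv H$. Here $J({<}x)$ and $J({>}x)$ are the
subwords on the two sides of $x$. In~\cite{GS}, $\omega$-saturation of a
discrete word is defined by asking that all closed intervals be weakly
saturated, and this is shown to agree with the standard notion
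\cite[Proposition~A.4]{GS}. We include essentially their argument, so that
Theorem~\ref{thm:subst} is fully proved here under either definition.

\begin{proposition}
Every closed interval of an $\omega$-saturated word is weakly saturated.
Conversely, a discrete word whose closed intervals are weakly saturated is
$\omega$-saturated.
\end{proposition}
\begin{proof}
A closed interval $J$ of an $\omega$-saturated word is definable, hence
$\omega$-saturated. Suppose that $J\equiv GaH$. For sentences $\phi$ true in
$G$ and $\psi$ true in $H$, consider the set of positions $x$ labelled $a$
with $J({<}x)\models\phi$ and $J({>}x)\models\psi$. It is definable without
parameters by relativization, and non-empty because $J\equiv GaH$. These sets
are closed under finite intersections, so they have a common point, as
required.

Conversely, let $U$ be discrete with weakly saturated closed intervals. Let
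$\F$ be a family of $Y$-definable sets with the finite intersection property,
where $Y$ is finite. By the compactness theorem, the formulas defining these
sets hold together at a position $x'$ of some elementary extension $U'$. If
$x'\in Y$, we are done. Otherwise, removing $Y$ cuts $U$ and $U'$ into
corresponding intervals, which are elementarily equivalent by relativization.
Let $J'$ be the one containing $x'$. Its counterpart $J$ is non-empty, and is
a closed interval because $U$ is discrete. Weak saturation, applied to the
factorization of $J'$ at $x'$, gives $x\in|J|$ with the label of $x'$ such
that $Y\cup\{x\}$ and $Y\cup\{x'\}$ still cut $U$ and $U'$ into elementarily
equivalent intervals.

In both words, mark the $k$th cutting point by changing its label $b$ to
$(b,k)$. The marked words are elementarily equivalent by
Remark~\ref{rem:equiv}. Hence $x$ and $x'$ satisfy the same formulas with
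parameters in $Y$, and $x$ is a common point of $\F$.
\end{proof}

\end{document}
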